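\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand\R{\mathbb R}
\newcommand\Po{\mathbb P}
\newcommand\Qo{\mathbb Q}
\newcommand\cT{\mathcal T}
\newcommand\cR{\mathcal R}
\newcommand\dd{\partial}
\newcommand\Div{\nabla\cdot}
\newcommand\Curl{\nabla\times}
\newcommand\bb{\mathbf b}
\newcommand\cc{\mathbf c}
\newcommand\bd{\mathbf d}
\newcommand\e{\mathbf e}
\newcommand\F{\mathbf F}
\newcommand\bH{\mathbf H}
\newcommand\m{\mathbf m}
\newcommand\n{\mathbf n}
\newcommand\N{\mathbf N}
\newcommand\s{\mathbf s}
\newcommand\bS{\mathbf S}
\newcommand\bt{\mathbf t}
\newcommand\uu{\mathbf u}
\newcommand\vv{\mathbf v}
\newcommand\w{\mathbf w}
\newcommand\x{\mathbf x}
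\newcommand\y{\mathbf y}

\title{Mixed Methods on Hexahedra with Non-Planar Faces:\\
When One Flux per Face Suffices and When It Cannot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The mixed finite elements of Arbogast and Tao are optimally accurate on hexahedra with flat faces.
We ask whether their face unknowns are enough on general trilinear hexahedra, where a conforming
element that contains the polynomials needs more than twice as many. For each index $r\ge0$ we
construct a locally conservative method with $\frac12(r+1)(r+2)$ fluxes per face. It converges with
order $r+1$ under a bound on the warping that does not depend on the mesh size. For $r=0$ the method
can be made symmetric by placing each face pressure on the perpendicular bisectors of the two
diagonals of the face. The main result locates the limit of all methods with one flux per face. Let
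the vertices of a cubical grid of spacing $h$ be moved by at most $\varepsilon h$, where
$\varepsilon\le1/8$, and let $\kappa$ be the anisotropy ratio of the coefficient. One flux per face
gives first order convergence if $\varepsilon^2\sqrt\kappa\le1/16$. If $\varepsilon^2\sqrt\kappa\ge9$,
there are such meshes and a constant coefficient for which no stable, locally dissipative method
with one flux per face converges, whether it is symmetric or not, and linear or not.
\end{abstract}

\section{Introduction}\label{sec:intro}

Mixed finite elements mapped from a cube lose accuracy on distorted hexahedra. Building on the
quadrilateral elements of Arbogast and Correa~\cite{AC}, Arbogast and Tao~\cite{AT} restored the
accuracy, without adding face unknowns, on convex hexahedra whose six faces are flat. Flatness is an
exceptional property, however. Moving one interior vertex of a cubical grid in a general direction
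warps twelve faces, and warped faces are the rule in geological grids and in the output of mesh
generators. This paper is about what can and cannot be done on such meshes with the unknowns that
suffice for flat faces.

We work with the Darcy problem in a bounded Lipschitz domain $\Omega\subset\R^3$: Find $\uu$ and $p$
such that
\begin{equation}\label{eq:darcy}
\uu=-a\nabla p\quad\text{and}\quad\Div\uu=q\quad\text{in }\Omega,\qquad p=p_D\quad\text{on }\dd\Omega,
\end{equation}
where $q\in L^2(\Omega)$ and the tensor $a$ is symmetric, bounded, and uniformly positive definite.
A method of index $r\ge0$ should approximate $\uu$, $p$, and $\Div\uu$ to order $h^{r+1}$. In hybrid
form~\cite{AB} everything inside an element is eliminated, so the cost is governed by the number of
flux unknowns on a face. On a flat face these are the moments of $\uu\cdot\nu$ against the
polynomials of degree $r$ in two variables, and there are $\frac12(r+1)(r+2)$ of them.

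On a warped face the normal components of the vector polynomials of degree $r$ span a space of
dimension $(r+1)(r+3)$. Conforming elements that contain these polynomials must pay this price;
see~\cite{FGM,BD,ABB}. For $r=0$ it is three unknowns in place of one. Accordingly, the lowest order
Raviart--Thomas element does not reproduce uniform flow~\cite{NRW}, and neither does any other local
conforming element with one flux per face~\cite{NH}. Nonconforming methods have also used extra
unknowns. The mimetic method of Brezzi, Lipnikov, and Shashkov~\cite{BLS06} has three on each
strongly curved face, cutting the face into triangles gives two~\cite{BLS05,LSS}, and higher order
methods for curved faces enlarge the face spaces~\cite{BDP,Yemm}. (Face-based elements on meshes
with curved faces are also tested in the recent paper~\cite{BL}.) Multipoint flux
schemes~\cite{Aav,WXY} instead give up symmetry and assume a coercivity condition.

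It was asked in~\cite{BLS06,LSS} whether additional unknowns are the only way to keep symmetry. The
closest work to ours is the answer proposed by Pitassi et al.~\cite{Pit}. They obtain a symmetric
scheme with one flux per face from a set of face points that solves a global linear system. They
prove that the system is almost surely solvable on randomly perturbed cubical grids, and they
observe convergence numerically. Solvability does not say how far the points are from their faces,
which is what an error estimate requires. As far as we know, it has remained open whether there is
a local symmetric scheme, and whether one flux per face can suffice on all shape-regular meshes.

We show that the first answer is yes, under a condition that is checked element by element, and that
the second is no. Throughout, the warping is allowed to stay fixed as $h\to0$. Our results are the
following.
\begin{enumerate}
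\item For every $r\ge0$, the flat-face number of unknowns gives order $r+1$ for $\uu$, $p$, and
$\Div\uu$, provided the warping is below a constant times $\kappa^{-1/2}$, where $\kappa$ is the
anisotropy ratio of $a$ (Theorems~\ref{thm:conv} and~\ref{thm:general}). The method is in general
nonsymmetric, and it delivers an $H(\mathrm{div})$-conforming velocity.
\item For $r=0$ a closed formula for the face points makes the method symmetric on every hexahedron
(Theorem~\ref{thm:symm}). It converges with first order when a $3\times3$ matrix is uniformly
positive definite. The same element matrices repair the edge element with twelve unknowns.
\item Some condition is unavoidable. There are shape-regular meshes, arbitrarily close to uniform
ones, and a constant tensor for which the fluxes of no stable, locally dissipative method with one
flux per face converge (Theorem~\ref{thm:nogo}). The element matrices may depend on the whole mesh,
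and no form of consistency is assumed. For vertex displacements of relative size $\varepsilon$, the
transition occurs when $\varepsilon^2\sqrt\kappa$ is of order one (Corollary~\ref{cor:threshold}).
\end{enumerate}

Section~\ref{sec:notation} describes the geometry. We construct the local forms in
Section~\ref{sec:local} and analyze the resulting method in Section~\ref{sec:method}. The face
spaces are chosen in Section~\ref{sec:spaces}, with three proofs deferred to the appendices.
Section~\ref{sec:nogo} contains the impossibility theorem, and Section~\ref{sec:conc} the conclusions.

\section{Further notation}\label{sec:notation}

Let $\Po_r$ be the polynomials in $\x$ of degree at most $r$, and let $\Qo_r$ be the polynomials of
degree at most $r$ in each reference variable. We write $(\cdot,\cdot)_\omega$ and
$\|\cdot\|_\omega$ for the inner product and norm of $L^2(\omega)$, and $|\cdot|_{l,\omega}$ and
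$\|\cdot\|_{l,\omega}$ for the seminorm and norm of $H^l(\omega)$.

\subsection{A general hexahedron and its faces}

The domain is the union of the elements of a face-to-face mesh $\cT_h$. Each element $E$, of
diameter $h_E\le h$, is the image of $\hat E=[-1,1]^3$ under an injective trilinear map
\begin{equation}\label{eq:FE}
\F_E(\hat\x)=\cc_0+\sum_{i=1}^3\big(\cc_i\hat x_i+\bb_i\hat x_j\hat x_k\big)+\bd\,\hat x_1\hat x_2\hat x_3,
\end{equation}
where $(i,j,k)$ is a cyclic permutation of $(1,2,3)$. The meshes are shape-regular: for a fixed
$\sigma$,
\[
\|D\F_E\|\le\sigma h_E\quad\text{and}\quad J_E=\det D\F_E\ge h_E^3/\sigma\quad\text{on }\hat E.
\]
A face $f$ of $E$ is a bilinear surface
\begin{equation}\label{eq:face}
\x(\xi,\eta)=\m_f+\xi\s_1+\eta\s_2+\xi\eta\,\bt,\qquad -1\le\xi,\eta\le1.
\end{equation}
On the face $\hat x_i=\pm1$ we have $\m_f=\cc_0\pm\cc_i$ and $\bt=\bb_i\pm\bd$, while $\s_1$ and
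$\s_2$ are $\cc_j\pm\bb_k$ and $\cc_k\pm\bb_j$, in the order that makes $\s_1\times\s_2$ point
outward. If $\nu$ is the outer unit normal, then $\nu\,dS=\n\,d\xi\,d\eta$, where
\begin{equation}\label{eq:normal}
\n=\s_1\times\s_2+\xi\,\s_1\times\bt+\eta\,\bt\times\s_2,\qquad
\N_f=\int_f\nu\,dS=4\,\s_1\times\s_2.
\end{equation}
By shape regularity, $|\n|$ and $|\N_f|$ are comparable to $h_E^2$. Also $\sum_f\N_f=0$.

The \emph{mid-plane} $H_f=\m_f+\operatorname{span}\{\s_1,\s_2\}$ contains the four edge midpoints of
$f$, and its unit normal is $\nu_f=\N_f/|\N_f|$. We measure the \emph{warping} of $E$ by
\[
\omega_E=\max_f|\bt\cdot\nu_f|/h_E,
\]
which vanishes exactly when all faces are flat. If $f$ is not flat, an affine map takes it to the
surface $(\xi,\eta,\xi\eta)$, with $\n=(-\eta,-\xi,1)$. The restriction of $\Po_r$ to this surface is
$\Qo_r$, so the normal fluxes of $\Po_r^3$ span $\Qo_r+\xi\Qo_r+\eta\Qo_r$. This space has dimension
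$(r+1)(r+3)$, as stated in the introduction.

\subsection{The coefficient and some standard inequalities}

We assume that $a$ is Lipschitz on each element, with $\|\nabla a\|_{L^\infty(E)}\le L$. It may jump
across faces. Let $a_E$ be its mean over $E$, and let $a_{\min}$ and $a_{\max}$ be the infimum and
supremum over $E$ of its eigenvalues. The \emph{anisotropy ratio} $\kappa$ is an upper bound for
$a_{\max}/a_{\min}$ on all elements. Unless stated otherwise, $c$ and $C$ are positive constants that
may depend on $r$, $\sigma$, the bounds on $a$, the diameter of $\Omega$, and the constants in the
hypotheses, but not otherwise on the mesh.

By pulling back to $\hat E$ one obtains the Poincar\'e inequality on $E$, the trace inequality
$\|v\|_{\dd E}^2\le C(h_E^{-1}\|v\|_E^2+h_E\|\nabla v\|_E^2)$, and the inverse inequalities for
$\Po_r$. For $v\in H^{l+1}(E)$, take $z\in\Po_l$ such that all derivatives of $v-z$ of order at most
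$l$ have mean zero. Repeated use of the Poincar\'e inequality gives
\begin{equation}\label{eq:BH}
|v-z|_{j,E}\le Ch_E^{l+1-j}|v|_{l+1,E},\qquad0\le j\le l+1.
\end{equation}
The $L^2(E)$-projection onto $\Po_r$ is denoted $\pi_r$.

\section{Construction of the Local Forms on a Hexahedron}\label{sec:local}

For each face $f$, let $M_f\subset L^2(f)$ be a finite dimensional space that contains the
constants. Let $\Pi_f:L^2(f)\to M_f$ be a linear map with $\Pi_f1=1$, whose norm is bounded
independently of the mesh. Specific choices are made in Section~\ref{sec:spaces}. The local pressure
unknowns are
\[
\mu=(\mu_E,(\mu_f)_f)\in X_E=\Po_r\times\prod_{f\subset\dd E}M_f.
\]
We equip $X_E$ with the semi-inner product
\[
[\lambda,\mu]_E=(\nabla\lambda_E,\nabla\mu_E)_E+h_E^{-1}\sum_f(\lambda_f-\lambda_E,\mu_f-\mu_E)_f,
\qquad|\mu|_E^2=[\mu,\mu]_E,
\]
and define the interpolant $I_Ev=(\pi_rv,(\Pi_fv)_f)$. It preserves constants, so the inequalities of
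Section~\ref{sec:notation} give
\begin{equation}\label{eq:Istab}
|I_Ev|_E\le C\|\nabla v\|_E.
\end{equation}
For $v\in H^2(E)$ and $\mu\in X_E$, let
\begin{equation}\label{eq:B}
\begin{aligned}
B_E(v,\mu)&=(a\nabla v,\nabla\mu_E)_E+\sum_f(a\nabla v\cdot\nu,\mu_f-\mu_E)_f\\
&=-(\Div a\nabla v,\mu_E)_E+\sum_f(a\nabla v\cdot\nu,\mu_f)_f.
\end{aligned}
\end{equation}
The first expression and the trace inequality show that
\begin{equation}\label{eq:Bbound}
|B_E(v,\mu)|\le C\big(\|\nabla v\|_E+h_E|v|_{2,E}\big)|\mu|_E.
\end{equation}
The construction rests on the form
\begin{equation}\label{eq:S}
S_E(z,z')=B_E(z,I_Ez'),\qquad z,z'\in\Po_{r+1}/\R.
\end{equation}
If the faces are flat, $a$ is constant, and $\Pi_f$ is the orthogonal projection onto $\Po_r(f)$,
then $S_E$ is the energy product $(a\nabla z,\nabla z')_E$. On a warped element it is not. We ask
only that, for a fixed $\gamma>0$,
\begin{equation}\label{eq:C}
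S_E(z,z)\ge\gamma\,(a\nabla z,\nabla z)_E\qquad\forall z\in\Po_{r+1}.
\end{equation}
We can then define $\cR_E:X_E\to\Po_{r+1}/\R$ and the local form $A_E$ by
\begin{gather}
S_E(z,\cR_E\mu)=B_E(z,\mu)\qquad\forall z\in\Po_{r+1}/\R,\label{eq:R}\\
A_E(\lambda,\mu)=S_E(\cR_E\lambda,\cR_E\mu)
+a_{\max}\,[\lambda-I_E\cR_E\lambda,\ \mu-I_E\cR_E\mu]_E.\label{eq:A}
\end{gather}
This is the pattern of the mimetic and hybrid high-order methods~\cite{BLS05,DEL}, with $S_E$ in the
place of the energy product. The replacement keeps the reconstruction exact on polynomials.

\begin{lemma}\label{lem:local}
Assume \eqref{eq:C}. Then, for $\lambda,\mu\in X_E$ and $z\in\Po_{r+1}$,
\begin{equation}\label{eq:Aprops}
A_E(\mu,\mu)\ge c|\mu|_E^2,\qquad|A_E(\lambda,\mu)|\le C|\lambda|_E|\mu|_E,\qquad
A_E(I_Ez,\mu)=B_E(z,\mu).
\end{equation}
If $S_E$ is symmetric, so is $A_E$. For $p\in H^{r+2}(E)$ and $\epsilon_E=h_E^{r+1}|p|_{r+2,E}$,
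\begin{equation}\label{eq:consist}
|A_E(I_Ep,\mu)-B_E(p,\mu)|\le C\epsilon_E|\mu|_E\quad\text{and}\quad
\|\nabla(p-\cR_EI_Ep)\|_E\le C\epsilon_E.
\end{equation}
\end{lemma}

\begin{proof}
Take $z=\cR_E\mu$ in \eqref{eq:R}. By \eqref{eq:C}, \eqref{eq:Bbound}, and the inverse inequality,
$\|\nabla\cR_E\mu\|_E\le C|\mu|_E$. With \eqref{eq:Istab}, this gives the upper bound for $A_E$. The
lower bound follows from \eqref{eq:C} and
$|\mu|_E\le|\mu-I_E\cR_E\mu|_E+C\|\nabla\cR_E\mu\|_E$. By \eqref{eq:S} and \eqref{eq:R},
$\cR_EI_Ez=z$, and so $A_E(I_Ez,\mu)=S_E(z,\cR_E\mu)=B_E(z,\mu)$. The statement on symmetry is clear
from \eqref{eq:A}. Finally, the left-hand sides in \eqref{eq:consist} do not change when an element
of $\Po_{r+1}$ is subtracted from $p$. We subtract the one given by \eqref{eq:BH} and apply the
bounds already proved.
\end{proof}

Conversely, any nonnegative form that satisfies the identity in \eqref{eq:Aprops} has
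$S_E(z,z)=A_E(I_Ez,I_Ez)\ge0$. Once the $\Pi_f$ are chosen, a sign condition like \eqref{eq:C} is
therefore necessary.

\section{The Mixed Method and its Convergence}\label{sec:method}

Let $X_h$ be the space with one component $\mu_E$ for each element and one component $\mu_f$ for
each face, and let $X_h^0$ be the subspace with $\mu_f=0$ on $\dd\Omega$. The method in hybrid form
is: Find $\lambda\in X_h$, with $\lambda_f=\Pi_fp_D$ on $\dd\Omega$, such that
\begin{equation}\label{eq:method}
\sum_EA_E(\lambda,\mu)=\sum_E(q,\mu_E)_E\qquad\forall\mu\in X_h^0.
\end{equation}
The discrete pressure is $p_h|_E=\lambda_E$. We regard $\phi\in M_f$ as an element of $X_E$ whose
other components vanish. The discrete and the true flux moments are
\[
U_{E,f}(\phi)=-A_E(\lambda,\phi)\quad\text{and}\quad U^*_{E,f}(\phi)=(\uu\cdot\nu,\phi)_f=-B_E(p,\phi).
\]
By \eqref{eq:method}, $U_{E,f}=-U_{E',f}$ on a face shared by $E$ and $E'$. Since $A_E(\lambda,\cdot)$
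vanishes on constants, the method is locally conservative:
\begin{equation}\label{eq:conserve}
\sum_fU_{E,f}(1)=(q,1)_E.
\end{equation}
Fluxes are measured in the discrete $L^2$-norm
\[
\|U\|_h^2=\sum_Eh_E\sum_{f\subset\dd E}\ \sup_{\phi\in M_f}\frac{|U_{E,f}(\phi)|^2}{\|\phi\|_f^2}.
\]

\begin{theorem}\label{thm:conv}
Assume \eqref{eq:C} on every element. Then \eqref{eq:method} has a unique solution. From it one can
compute locally a velocity $\uu_h\in H(\mathrm{div};\Omega)$ with $\Div\uu_h=\pi_rq$ on each element
and with total flux $U_{E,f}(1)$ through each face. If $p\in H^{r+2}(E)$ and $\uu\in H^{r+1}(E)^3$ for
all $E$, then
\begin{equation}\label{eq:error}
\|U-U^*\|_h+\|\uu-\uu_h\|_\Omega+\|p-p_h\|_\Omega
\le C\Big(\sum_Eh_E^{2r+2}\big(\|p\|_{r+2,E}^2+|\uu|_{r+1,E}^2\big)\Big)^{1/2}.
\end{equation}
In addition, $\|\Div(\uu-\uu_h)\|_E\le Ch_E^{r+1}|q|_{r+1,E}$ when $q\in H^{r+1}(E)$.
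\end{theorem}

\begin{proof}
Write $|\mu|_h^2=\sum_E|\mu|_E^2$. Given $\mu\in X_h^0$, let $\mu_h$ be the function equal to $\mu_E$
on each $E$. Solving a Poisson problem on a ball containing $\Omega$ gives $\vv$ with
$\Div\vv=\mu_h$ and $\|\vv\|_{1,\Omega}\le C\|\mu_h\|_\Omega$. Then
\[
\|\mu_h\|_\Omega^2=\sum_E\Big(-(\vv,\nabla\mu_E)_E+\sum_f(\vv\cdot\nu,\mu_E-\mu_f)_f\Big)
\le C\|\vv\|_{1,\Omega}|\mu|_h,
\]
so $\|\mu_h\|_\Omega\le C|\mu|_h$. Hence $|\cdot|_h$ is a norm on $X_h^0$, and \eqref{eq:method} is
uniquely solvable by Lemma~\ref{lem:local}.

Let $Ip\in X_h$ be the global interpolant and $e=Ip-\lambda\in X_h^0$. The normal component of $\uu$
is continuous, so the second expression in \eqref{eq:B} gives
$\sum_EB_E(p,e)=\sum_E(q,e_E)_E$. Therefore
\[
c|e|_h^2\le\sum_EA_E(e,e)=\sum_E\big(A_E(Ip,e)-B_E(p,e)\big)\le C\Big(\sum_E\epsilon_E^2\Big)^{1/2}|e|_h.
\]
This bounds $|e|_h$, hence $\|\pi_rp-p_h\|_\Omega$, and by \eqref{eq:BH} also $\|p-p_h\|_\Omega$. Put
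$\eta_E=|e|_E+\epsilon_E+h_E^{r+1}|\uu|_{r+1,E}$. For $\phi\in M_f$,
\begin{equation}\label{eq:fluxerr}
|(U_{E,f}-U^*_{E,f})(\phi)|=|A_E(e,\phi)-A_E(Ip,\phi)+B_E(p,\phi)|\le C\eta_Eh_E^{-1/2}\|\phi\|_f,
\end{equation}
which bounds $\|U-U^*\|_h$.

It remains to construct $\uu_h$. Let $\vv_E=-\pi_r(a\nabla\cR_E\lambda)\in\Po_r^3$. By
\eqref{eq:consist}, $\|\nabla(p-\cR_E\lambda)\|_E\le C\eta_E$. Then \eqref{eq:BH} and the inverse and
trace inequalities give
\begin{equation}\label{eq:vE}
\|\uu-\vv_E\|_E+h_E|\uu-\vv_E|_{1,E}+h_E^{1/2}\|\uu-\vv_E\|_{\dd E}\le C\eta_E.
\end{equation}
For each face $f$, fix one element $E_f$ that contains it. On the faces of $\hat E$ and in its
interior, define
\[
\hat g_f=(\vv_{E_f}-\vv_E)\cdot\n+c_f\quad\text{and}\quad\hat d=J_E\,(\pi_rq-\Div\vv_E)\circ\F_E,
\]
where $4c_f=U_{E,f}(1)-(\vv_{E_f}\cdot\nu,1)_f$. These are polynomials in $\Qo_{r+2}$, and
$\int\hat d=\sum_f\int\hat g_f$ by \eqref{eq:conserve}. The Raviart--Thomas space of index $r+2$ on
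$\hat E$ contains a field $\hat\w$ with divergence $\hat d$ and normal components
$\hat g_f$~\cite{BF}. We select it by a fixed linear map, and set
\[
\uu_h|_E=\vv_E+(J_E^{-1}D\F_E\,\hat\w)\circ\F_E^{-1}.
\]
The Piola transform preserves fluxes. Thus $\Div\uu_h=\pi_rq$, and the flux density of $\uu_h$ on $f$
is $\vv_{E_f}\cdot\n+c_f$, which agrees from the two sides and has integral $U_{E,f}(1)$. By
\eqref{eq:fluxerr}, \eqref{eq:vE}, and the continuity of $\uu\cdot\nu$, the $L^2$-norms of $\hat d$ and
$\hat g_f$ are at most $Ch_E^{1/2}(\eta_E+\sum_f\eta_{E_f})$. The Piola transform multiplies
$L^2$-norms by at most $Ch_E^{-1/2}$, so $\|\uu-\uu_h\|_E\le C(\eta_E+\sum_f\eta_{E_f})$. This
completes the proof of \eqref{eq:error}. The estimate for the divergence follows from \eqref{eq:BH}.
\end{proof}

\section{Face Spaces on General Hexahedra}\label{sec:spaces}

We now choose $M_f$ and $\Pi_f$ so that $\dim M_f=\frac12(r+1)(r+2)$ and \eqref{eq:C} holds.

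\subsection{The case $r=0$}\label{sec:r0}

Here $M_f=\R$, and the only freedom is a \emph{face point} $\x_f=\m_f+\alpha\s_1+\beta\s_2$ in the
mid-plane, with $\alpha$ and $\beta$ uniformly bounded. We set
\begin{equation}\label{eq:Pi0}
\Pi_fv=\frac14\int_{-1}^1\!\int_{-1}^1(1+3\alpha\xi+3\beta\eta)\,v(\x(\xi,\eta))\,d\xi\,d\eta.
\end{equation}
The point $\x_f$ need not lie on $f$. Nevertheless $\Pi_f$ uses only the trace of $v$, and
$\Pi_fz=z(\x_f)$ for every $z\in\Po_1$ by \eqref{eq:face}.

In this subsection we freeze the coefficient: $a_E$ replaces $a$ in the definitions of $S_E$,
$\cR_E$, and $A_E$. Then $S_E(z,z')=\nabla z\cdot\bS_E\nabla z'$, and \eqref{eq:C} becomes a condition
on a $3\times3$ matrix:
\begin{equation}\label{eq:C0}
\bS_E=\sum_fa_E\N_f\,\x_f^T,\qquad\zeta\cdot\bS_E\zeta\ge\gamma|E|\,\zeta\cdot a_E\zeta\quad\forall\zeta\in\R^3.
\end{equation}
The form $A_E$ is given by a $6\times6$ matrix $W_E$ acting on the differences
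$\lambda_f-\lambda_E$. Let $M_E=W_E^{-1}$, and write $U_{E,f}$ for $U_{E,f}(1)$. The method then has
the familiar mixed form
\begin{equation}\label{eq:mixedform}
\lambda_E-\lambda_f=(M_EU_E)_f,\qquad\sum_fU_{E,f}=(q,1)_E.
\end{equation}
By \eqref{eq:Aprops}, $V\cdot M_EV\ge ch_E^{-1}|V|^2$ and $\|M_E\|\le Ch_E^{-1}$.

We allow the two elements $E$ and $E'$ that share a face to use different points $\x_f^E$ and
$\x_f^{E'}$ in their local forms. Let $\delta_E$ be the largest value of $|\x_f^E-\x_f^{E'}|/h_E$ over
the interior faces of $E$.

\begin{lemma}\label{lem:frozen}
If \eqref{eq:C0} holds on every element, then Theorem~\ref{thm:conv} holds for this method with
$r=0$, after the term $C(\sum_E\delta_E^2\|\nabla p\|_E^2)^{1/2}$ is added on the right of
\eqref{eq:error}.
\end{lemma}

\begin{proof}
Define $Ip$ by using the point of $E_f$ on each face. Let $z\in\Po_1$ approximate $p$ on $E$ as in
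\eqref{eq:BH}. Applying \eqref{eq:Pi0} to $z$ and to $p-z$, we find that
$|Ip-I_Ep|_E\le C(\delta_E\|\nabla p\|_E+h_E|p|_{2,E})$. Freezing the coefficient changes
$B_E(z,\mu)$ by at most $Ch_E\|\nabla p\|_E|\mu|_E$. Hence \eqref{eq:consist} holds with $Ip$ in place
of $I_Ep$, with the true coefficient in $B_E(p,\mu)$, and with
$\epsilon_E=h_E\|p\|_{2,E}+\delta_E\|\nabla p\|_E$. The proof of Theorem~\ref{thm:conv} then applies
without change.
\end{proof}

\subsubsection{A simple choice of the face points}

Take the vertex average $\x_f=\m_f$, so that $\delta_E=0$. On the faces $\hat x_i=\pm1$ we have
$\N_f=\pm4(\cc_j\pm\bb_k)\times(\cc_k\pm\bb_j)$ and $\m_f-\cc_0=\pm\cc_i$. The terms linear in the
$\bb$'s cancel between opposite faces, and
\begin{equation}\label{eq:Savg}
\sum_f\N_f\m_f^T=8\Big(\det[\cc_1\ \cc_2\ \cc_3]\,I+\sum_{i=1}^3(\bb_k\times\bb_j)\,\cc_i^T\Big).
\end{equation}
The departure from a multiple of the identity is thus \emph{quadratic} in the distortion. It
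vanishes for a corner-point grid whose pillars are parallel and pass through the vertices of a grid
of parallelograms, because all the $\bb_i$ are then parallel. On such grids the method is symmetric
and \eqref{eq:C0} holds for every tensor, however the layers are warped. In general $\bS_E$ is not
symmetric.

\subsubsection{A symmetric choice of the face points}

\begin{definition}\label{def:bisector}
Measure distance by $|\y|^2=\y\cdot a_E^{-1}\y$. The \emph{bisector point} of $f$ is the point of the
mid-plane that is equidistant from the two ends of each diagonal of $f$.
\end{definition}

The diagonals have ends $\m_f+\bt\pm(\s_1+\s_2)$ and $\m_f-\bt\pm(\s_1-\s_2)$. The bisector point is
therefore $\m_f+\y$, where $\y=\alpha\s_1+\beta\s_2$ solves the positive definite system
\begin{equation}\label{eq:bisector}
\s_1\cdot a_E^{-1}\y=\s_2\cdot a_E^{-1}\bt,\qquad\s_2\cdot a_E^{-1}\y=\s_1\cdot a_E^{-1}\bt.
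\end{equation}
In particular, $\alpha$ and $\beta$ are bounded in terms of $\sigma$ and $\kappa$. For a plane
quadrilateral this point is known in geometry as the circumcenter of mass~\cite{TT}. It is in general
different from the centroid, which is the point used by mimetic methods on flat faces.

\begin{theorem}[Symmetric method]\label{thm:symm}
With the bisector points, $\bS_E$ and $M_E$ are symmetric on every hexahedron for which they are
defined. Suppose that \eqref{eq:C0} holds and that $a=k\,a_0$, where the tensor $a_0$ is Lipschitz
and uniformly positive definite on $\overline\Omega$, and the scalar $k$ may jump across any face.
Then \eqref{eq:error} holds with $r=0$, with $h$ in place of $h_E$.
\end{theorem}

\begin{proof}
The change of variables $\x'=a_E^{-1/2}\x$ takes bisector points to Euclidean bisector points, and
$\N_f'=(\det a_E)^{-1/2}a_E^{1/2}\N_f$. Hence $\sum_f\N_f'(\x_f')^T$ is a multiple of
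$a_E^{-1/2}\bS_Ea_E^{-1/2}$, and we may assume that $a_E=I$. Symmetry of $\bS_E$ then means that
$\sum_f\N_f\times\x_f=0$.

Let $\vv_1,\dots,\vv_4$ be the vertices of $f$ in counterclockwise order as seen from outside, and
let $\varphi_i=|\vv_i|^2$. Then $2\N_f=(\vv_3-\vv_1)\times(\vv_4-\vv_2)$. By
Definition~\ref{def:bisector},
\[
2(\vv_3-\vv_1)\cdot\x_f=\varphi_3-\varphi_1\quad\text{and}\quad2(\vv_4-\vv_2)\cdot\x_f=\varphi_4-\varphi_2.
\]
Expanding the triple product, with indices modulo 4, we obtain
\begin{equation}\label{eq:cocycle}
4\,\N_f\times\x_f=(\varphi_3-\varphi_1)(\vv_4-\vv_2)-(\varphi_4-\varphi_2)(\vv_3-\vv_1)
=\sum_{i=1}^4(\varphi_i\vv_{i+1}-\varphi_{i+1}\vv_i).
\end{equation}
Each term on the right belongs to one edge and changes sign when the edge is reversed. Every edge of
$E$ is traversed once in each direction, so the sum over the faces is zero. The symmetry of $M_E$
follows from Lemma~\ref{lem:local}.

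The solution $(\alpha,\beta)$ of \eqref{eq:bisector} depends smoothly on $a_E$ and does not change
when $a_E$ is multiplied by a scalar. Up to such a factor, $a_E$ is a weighted mean of $a_0$ over
$E$. Hence $\delta_E\le Ch$, and Lemma~\ref{lem:frozen} applies.
\end{proof}

The matrix $M_E$ depends only on $E$ and $a_E$, and no global problem is solved to find it. If the
principal directions or the anisotropy of $a$ jump across a fixed interface, then $\delta_E$ is of
order one in a layer of width $h$. Lemma~\ref{lem:frozen} still gives order $h^{1/2}$ when $\nabla p$
is bounded.

To quantify \eqref{eq:C0} we use the usual model of a rough mesh.

\begin{definition}
Let $0<\varepsilon\le1/8$. An \emph{$\varepsilon$-grid} is a trilinear mesh of $[0,1]^3$ obtained from
the cubical grid of spacing $h$ by moving each vertex a distance at most $\varepsilon h$, without
moving it off any facet of the cube on which it lies.
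\end{definition}

The piecewise trilinear displacement has Lipschitz constant at most $2\sqrt3\,\varepsilon<1/2$. Thus
$\varepsilon$-grids are valid meshes and are uniformly shape-regular.

\begin{theorem}\label{thm:grids}
On an $\varepsilon$-grid, \eqref{eq:C0} holds with $\gamma=1/20$
\begin{enumerate}
\item[(a)] for the vertex averages, if $\varepsilon^2\sqrt\kappa\le1/16$;
\item[(b)] for the bisector points, if $\varepsilon\kappa\le1/16$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:grids}.

\subsubsection{An edge element with twelve unknowns}

The curl of the lowest order hexahedral edge element lies in the mapped Raviart--Thomas space, and so
it fails to converge on general meshes~\cite{FGM}. On quadrilaterals, the corresponding defect can be
removed by modifying the element matrix~\cite{BKS}. Theorem~\ref{thm:symm} gives such a repair in
three dimensions. For constant $a$, consider
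\[
\Curl(a^{-1}\Curl\w)+\w=\mathbf j\quad\text{in }\Omega,\qquad\w\times\nu=0\quad\text{on }\dd\Omega.
\]
Let $Y_h$ be the usual mapped edge element space with this boundary condition. Let $\Phi_E(\vv)$ be
the vector of the six outward fluxes of $\Curl\vv$. Define $\w_h\in Y_h$ by
\begin{equation}\label{eq:edge}
\sum_E\Phi_E(\vv)\cdot M_E\Phi_E(\w_h)+(\w_h,\vv)_\Omega=(\mathbf j,\vv)_\Omega\qquad\forall\vv\in Y_h.
\end{equation}

\begin{corollary}\label{cor:edge}
Let $M_E$ be formed with the bisector points, and assume \eqref{eq:C0}. Then \eqref{eq:edge} is
symmetric and positive definite. If $\w\in C^2(\overline\Omega)^3$, then
$\|\w-\w_h\|_\Omega+\|\Phi(\w-\w_h)\|_h\le Ch\|\w\|_{C^2}$.
\end{corollary}

The proof is in Appendix~\ref{app:edge}.

\subsection{The general case $r\ge0$}\label{sec:rgeneral}

Let $M_f$ consist of the restrictions to $f$ of those polynomials in $\Po_r$ that are constant in
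the direction $\nu_f$. Let $\Pi_f$ be the $L^2(f)$-orthogonal projection onto $M_f$. The dimension of
$M_f$ is $\frac12(r+1)(r+2)$. On a flat face $M_f=\Po_r(f)$, and the $U_{E,f}$ are exactly the face
degrees of freedom of~\cite{AT}. The coefficient is not frozen here.

\begin{theorem}\label{thm:general}
There is $c_*>0$, depending only on $r$ and $\sigma$, such that \eqref{eq:C} holds with $\gamma=1/2$
whenever
\[
\omega_E\sqrt\kappa+h_EL/a_{\min}\le c_*.
\]
If this is so on all elements, the method converges with order $r+1$ as stated in
Theorem~\ref{thm:conv}.
\end{theorem}

The proof is in Appendix~\ref{app:general}. Apart from shape regularity, there is no restriction on
the distortion of a face within its mid-plane. For $r=0,1,2$ the method has $1$, $3$, and $6$
unknowns on a warped face, where a conforming element containing $\Po_r^3$ has at least $3$, $8$, and
$15$.

\section{Meshes on Which One Flux per Face Cannot Converge}\label{sec:nogo}

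It is natural to hope that better face points, or a different kind of method, would remove the
condition \eqref{eq:C0}. We show that this is impossible.

\subsection{Locally dissipative methods}

Let $q=0$. A method with one flux per face, written in hybrid form, produces numbers $U_{E,f}$,
$P_E$, and $\Lambda_f$. These are the outward fluxes, the element pressures, and the face pressures.
On grids of spacing $h$ we use the norms
\[
\|U\|^2=h^{-1}\sum_E\sum_fU_{E,f}^2\quad\text{and}\quad|(P,\Lambda)|^2=h\sum_E\sum_f(P_E-\Lambda_f)^2,
\]
which are equivalent to $\|\cdot\|_h$ and $|\cdot|_h$.

\begin{definition}\label{def:diss}
A discrete solution is \emph{locally dissipative} if
\begin{equation}\label{eq:diss}
\sum_fU_{E,f}\,(P_E-\Lambda_f)\ge0\qquad\forall E.
\end{equation}
A family of discrete solutions is \emph{stable} if $|(P,\Lambda)|\le C(1+\|U\|)$ with $C$ independent
of $h$.
\end{definition}

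Inequality \eqref{eq:diss} is the discrete form of $\int_Ea^{-1}\uu\cdot\uu\ge0$. Both properties hold
whenever $P_E-\Lambda_f=(M_EU_E)_f$ for matrices with $V\cdot M_EV\ge0$ and $\|M_E\|\le C/h$. This is
the hybrid form of any mixed or mimetic method with one flux per face whose velocity product is a
sum of bounded, nonnegative element contributions. Examples are the mapped Raviart--Thomas element,
any stable extension of the lowest order element of~\cite{AT} to warped faces, the methods
of~\cite{BLS05} and~\cite{Pit} when they are stable, and those of Section~\ref{sec:r0}. The matrices
may be nonsymmetric, and they may depend on the entire mesh and on the solution.

\subsection{Construction of the mesh}

Let $0<\varepsilon\le1/8$, and let $h=1/n_0$ with $n_0\ge8$ a multiple of 4. For $0\le k\le n_0$ and
$0<m,n<n_0$, place the vertex with index $(k,m,n)$ at
\begin{equation}\label{eq:mesh}
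h\,(k,m,n)+\frac h2\big(0,\ g_k+(-1)^{m+n}\tau_k,\ (-1)^m\rho_k\big),
\end{equation}
where the parameters have period 4 in $k$:
\[
\begin{array}{c|rrrr}
k&0&1&2&3\\\hline
\rho_k&-\varepsilon&\varepsilon&\varepsilon&-\varepsilon\\
\tau_k&\varepsilon&\varepsilon&-\varepsilon&-\varepsilon\\
g_k&0&\varepsilon^2&0&\varepsilon^2
\end{array}
\]
The remaining vertices, which lie on the four lateral facets of the cube, are not moved. This is an
$\varepsilon$-grid.

A \emph{tube} is a column of $n_0$ elements whose vertices have $m\in\{2i-1,2i\}$ and
$n\in\{2j-1,2j\}$, where $1\le i,j\le n_0/2-1$. Each element of a tube has two \emph{cross faces}, in
planes $x_1=kh$, and four \emph{walls}. Put
\[
s=\varepsilon^2/2\quad\text{and}\quad\uu=(1,-s,0).
\]

\begin{lemma}\label{lem:tube}
The flux of $\uu$ through each wall of a tube is zero. Its flux through each cross face, in the
direction $\e_1$, is $h^2$.
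\end{lemma}

\begin{proof}
Project along $\uu$ by the map $\x\mapsto(x_2+sx_1,x_3)$. By \eqref{eq:normal}, the flux through a
face is four times the planar cross product of the projections of $\s_1$ and $\s_2$. Use $h/2$ as the
unit of length, and let $\xi=(-1)^m$ and $\eta=(-1)^n$. Up to a translation that does not depend on
$k$, the cross face at level $k$ projects to the quadrilateral with vertices
\[
\big(y_k+\xi+\tau_k\xi\eta,\ \eta+\rho_k\xi\big),\qquad y_k=g_k+\varepsilon^2k.
\]
Its vectors $\s_1$ and $\s_2$ project to $(1,\rho_k)$ and $(0,1)$. The flux is 4 in these units, that
is, $h^2$.

Let $\Delta$ and a bar denote the difference and the mean between levels $k+1$ and $k$. For even $k$,
the table gives $\bar\rho=0$ and $\Delta y=2\varepsilon^2=\bar\tau\Delta\rho$. For odd $k$, it gives
$\Delta y=\Delta\rho=0$. In both cases
\begin{equation}\label{eq:stroke}
\bar\rho\,\Delta y=0\quad\text{and}\quad\Delta y=\bar\tau\,\Delta\rho.
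\end{equation}
For a wall with $\eta$ fixed, the two vectors project to $(1+\bar\tau\eta,\bar\rho)$ and
$\frac12(\Delta y,0)$. For a wall with $\xi$ fixed, they project to $(\bar\tau\xi,1)$ and
$\frac12(\Delta y,\xi\Delta\rho)$. Both cross products vanish by \eqref{eq:stroke}.
\end{proof}

A method that sees only the total flux through each face therefore takes the tubes for stream tubes
of $\uu$. But the tubes run in the direction $\e_1$, which is not the direction of $\uu$. The true
flow enters through one part of a warped wall and leaves through another.

\subsection{The impossibility theorem}

We choose the tensor so that the pressure \emph{increases} along the tubes:
\begin{equation}\label{eq:data}
a=\begin{pmatrix}2&-s/2&0\\-s/2&s^2/4&0\\0&0&1\end{pmatrix},\qquad p=x_1+\frac{6x_2}s.
\end{equation}
Then $-a\nabla p=\uu$, so $(\uu,p)$ solves \eqref{eq:darcy} with $q=0$. The upper block of $a$ has
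determinant $s^2/4$ and trace $2+s^2/4$, and its eigenvalues lie on either side of 1. Hence $a$ is
positive definite, and its anisotropy ratio satisfies
\begin{equation}\label{eq:kappa}
\sqrt{a_{\max}/a_{\min}}\le\frac{2+s^2/4}{s/2}\le\frac9{\varepsilon^2}.
\end{equation}

\begin{theorem}[Impossibility]\label{thm:nogo}
Consider the meshes \eqref{eq:mesh} and the problem \eqref{eq:data}, and let $U^*$ be the true fluxes.
Let $(U,P,\Lambda)$ be any family of locally dissipative discrete solutions such that
$\Lambda_f-p(\m_f)\to0$ as $h\to0$, uniformly over the faces in the planes $x_1=0$ and $x_1=1$. Then
\begin{equation}\label{eq:lower}
\liminf_{h\to0}\ \|U-U^*\|\;|(P,\Lambda)|\ge\frac14.
\end{equation}
If the family is stable, then $\liminf_{h\to0}\|U-U^*\|>0$.
\end{theorem}

\begin{proof}
Let $E$ be an element of a tube, with cross faces $f^-$ and $f^+$ at the smaller and the larger value
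of $x_1$. By Lemma~\ref{lem:tube},
\[
\sum_fU^*_{E,f}(P_E-\Lambda_f)=h^2(\Lambda_{f^-}-\Lambda_{f^+}).
\]
These terms telescope along the tube. The vertex averages of its two end faces differ by $\e_1$, so
the sum over the tube is $-h^2(1+o(1))$. There are $(n_0/2-1)^2$ tubes. Summing \eqref{eq:diss} over
all their elements, we obtain
\begin{align*}
0\le\sum_E\sum_fU_{E,f}(P_E-\Lambda_f)
&=-\frac14+o(1)+\sum_E\sum_f(U_{E,f}-U^*_{E,f})(P_E-\Lambda_f)\\
&\le-\frac14+o(1)+\|U-U^*\|\;|(P,\Lambda)|.
\end{align*}
This is \eqref{eq:lower}. For a stable family, $|(P,\Lambda)|\le C(1+\|U^*\|+\|U-U^*\|)$, and
$\|U^*\|$ is bounded. Hence $\|U-U^*\|$ cannot tend to zero along any subsequence.
\end{proof}

\begin{corollary}[The threshold]\label{cor:threshold}
Let $0<\varepsilon\le1/8$ and $\kappa\ge1$.
\begin{enumerate}
\item[(a)] If $\varepsilon^2\sqrt\kappa\le1/16$, there is a stable, locally dissipative method with one
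flux per face that satisfies the first order estimate \eqref{eq:error} on all $\varepsilon$-grids, for
every coefficient with anisotropy ratio at most $\kappa$.
\item[(b)] If $\varepsilon^2\sqrt\kappa\ge9$, there are $\varepsilon$-grids, a constant coefficient with
anisotropy ratio at most $\kappa$, and an affine solution for which the fluxes of no such method
converge.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) follows from Lemma~\ref{lem:frozen}, Theorem~\ref{thm:grids}(a), and \eqref{eq:mixedform}.
Part (b) follows from Theorem~\ref{thm:nogo} and \eqref{eq:kappa}.
\end{proof}

We add three remarks. First, the obstruction is not peculiar to anisotropic problems. The change of
variables $\x'=a^{-1/2}\x$ turns the example into the Laplace equation on a fixed parallelepiped. The
meshes remain quasi-uniform and shape-regular, with a larger constant $\sigma$.

Second, the scheme of~\cite{Pit} requires points $\x_f$, anywhere in space, with
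$\sum_f\N_f\x_f^T=|E|\,I$ on every element. A tube has volume $h^2$. Multiplying on the left by
$\uu^T$ and summing over a tube shows that the points of its two end faces would differ by $\uu$,
whereas the faces themselves differ by $\e_1$. On the meshes \eqref{eq:mesh}, for any
$\varepsilon>0$, that system has no solution whose points approach their faces as $h\to0$.

Third, one more unknown removes the obstruction. For small $\varepsilon$, cutting each face of an
$\varepsilon$-grid into two triangles gives polyhedra to which the theory of~\cite{BLS05} applies for
every $\kappa$. Beyond the threshold, two fluxes per face are then both necessary and sufficient.

\section{Conclusions}\label{sec:conc}

We studied mixed methods on trilinear hexahedra whose faces remain warped as the mesh is refined.
Conforming elements need more than twice the flat-face number of unknowns on such meshes. We showed
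that the flat-face number is nevertheless enough for optimal convergence of every order, with local
conservation and an $H(\mathrm{div})$-conforming velocity, when the warping is moderate relative to
the anisotropy. At lowest order, the identity \eqref{eq:cocycle} gives explicit symmetric element
matrices for both face and edge elements.

We also showed that the lowest order method cannot be made unconditional. No stable, locally
dissipative method with one flux per face converges on all shape-regular hexahedral meshes. For
perturbed cubical grids, $\varepsilon^2\sqrt\kappa$ is the quantity that decides, up to an absolute
constant, whether such a method exists.

Three questions are left open. For symmetric methods we have existence when
$\varepsilon\kappa\le1/16$ and nonexistence when $\varepsilon^2\sqrt\kappa\ge9$, and we do not know
where the transition lies. For $r\ge1$ we do not know whether the method can be made symmetric, nor
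whether there is an analogue of Theorem~\ref{thm:nogo}.

\appendix

\section{Proof of Theorem~\ref{thm:grids}}\label{app:grids}

Scale the grid so that $h=2$, and let $\theta=2\varepsilon\le1/4$ be the bound on the vertex
displacements. The monomials in \eqref{eq:FE} are orthonormal for the mean over the vertices of
$\hat E$, and those in \eqref{eq:face} for the mean over the vertices of a face. Therefore
\[
\sum_i|\cc_i-\e_i|^2+\sum_i|\bb_i|^2\le\theta^2,\qquad|\bt|\le\theta,\qquad\|[\s_1\ \s_2]\|\le1+\theta.
\]
It follows that $\det[\cc_1\ \cc_2\ \cc_3]\ge(1-\theta)^3$ and
$\sum_i|\cc_i||\bb_j||\bb_k|\le(1+\theta)\theta^2$. The columns of $D\F_E$ have length at most
$1+\theta$, so $|E|\le8(1+\theta)^3<16$.

Write $a$ for $a_E$, whose eigenvalues lie in $[a_{\min},a_{\max}]$, and let
\[
\tilde\bS=a^{-1/2}\bS_Ea^{-1/2}=\sum_f(a^{1/2}\N_f)(a^{-1/2}\x_f)^T.
\]
It is enough to show that $\zeta\cdot\tilde\bS\zeta\ge8/10$ for all unit vectors $\zeta$. For the vertex
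averages, \eqref{eq:Savg} gives
\begin{equation}\label{eq:avgbound}
\tfrac18\,\zeta\cdot\tilde\bS\zeta\ge(1-\theta)^3-\sqrt\kappa\,(1+\theta)\theta^2.
\end{equation}
In case (a), $\sqrt\kappa\,\theta^2\le1/4$, and the right-hand side is at least
$27/64-5/16=7/64>1/10$.

The bisector points add the term $(a^{1/2}\N_f)(a^{-1/2}\y)^T$ for each face. Let
$\sigma_1\ge\sigma_2$ be the singular values of $a^{-1/2}[\s_1\ \s_2]$. The vector $a^{-1/2}\y$ lies in
the range of this matrix, so \eqref{eq:bisector} gives
$|a^{-1/2}\y|\le(\sigma_1/\sigma_2)|a^{-1/2}\bt|$. Moreover,
$|a^{1/2}\N_f|=4(\det a)^{1/2}\sigma_1\sigma_2$. The norm of the added term is thus at most
\[
4(\det a)^{1/2}\sigma_1^2\,|a^{-1/2}\bt|\le4(\det a)^{1/2}\lambda_1^{-3/2}(1+\theta)^2\theta
\le4\kappa(1+\theta)^2\theta,
\]
where $\lambda_1$ is the smallest eigenvalue of $a$. The six faces lower the bound
\eqref{eq:avgbound} by at most $3\kappa\theta(1+\theta)^2$. In case (b), $\kappa\theta\le1/8$, and so
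\[
\tfrac18\,\zeta\cdot\tilde\bS\zeta\ge\frac{343}{512}-\frac9{512}-\frac{243}{512}=\frac{91}{512}>\frac1{10}.
\]
This completes the proof. \qed

\section{Proof of Corollary~\ref{cor:edge}}\label{app:edge}

Symmetry and definiteness follow from Theorem~\ref{thm:symm} and the bounds after
\eqref{eq:mixedform}. Normalize $\|\w\|_{C^2}=1$. Let $\w_I\in Y_h$ have the same edge integrals as
$\w$. The local edge element space contains the constant fields, since these are gradients of mapped
trilinear functions. Hence $\|\w-\w_I\|_\Omega\le Ch$. By Stokes' theorem, $\Phi_E(\w_I)=\Phi_E(\w)$.
Put $\vv=\w_I-\w_h$ and $V_E=\Phi_E(\vv)$. Then $\sum_fV_{E,f}=0$, the fluxes $V_{E,f}$ vanish on
$\dd\Omega$, and $\|\Curl\vv\|_\Omega\le C\|V\|_h$.

Let $\bH=a^{-1}\Curl\w$, with mean $\bH_E$ over $E$. The components of $\Phi_E(\w)$ are
$\N_f\cdot a\bH_E+O(h_E^3)$. The identity in \eqref{eq:Aprops} says that $M_E$ maps the vector
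$(\N_f\cdot a\bH_E)_f$ to $((\x_f-\x_E)\cdot\bH_E)_f$, where $\x_E$ is the centroid of $E$. Therefore
\[
\sum_EV_E\cdot M_E\Phi_E(\w_I)=\sum_E\sum_fV_{E,f}\,\x_f\cdot\bH_E+O(h)\|V\|_h.
\]
Replacing $\x_f$ by $\m_f$ changes the right-hand side by $O(h)\|V\|_h$. Indeed, each interior face
contributes $V_{E,f}(\x_f-\m_f)\cdot(\bH_E-\bH_{E'})$, which is $O(h_E^2)|V_{E,f}|$. The flux density
of $\Curl\vv$ on a face is constant in the variables $(\xi,\eta)$, so the divergence theorem gives
$\sum_fV_{E,f}\m_f=\int_E\Curl\vv$. We conclude that
\[
\sum_EV_E\cdot M_E\Phi_E(\w_I)=(\bH,\Curl\vv)_\Omega+O(h)\|V\|_h=(\mathbf j-\w,\vv)_\Omega+O(h)\|V\|_h.
\]
Subtracting \eqref{eq:edge} yields $c\|V\|_h^2+\|\vv\|_\Omega^2\le Ch(\|V\|_h+\|\vv\|_\Omega)$, and the
result follows. \qed

\section{Proof of Theorem~\ref{thm:general}}\label{app:general}

In this appendix, $C$ depends only on $r$ and $\sigma$. For $z\in\Po_{r+1}$, the second expression in
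\eqref{eq:B} and integration by parts give
\begin{equation}\label{eq:defect}
S_E(z,z)-(a\nabla z,\nabla z)_E=(\Div a\nabla z,z-\pi_rz)_E-\sum_f(a\nabla z\cdot\nu,z-\Pi_fz)_f.
\end{equation}
We have $\|z-\pi_rz\|_E\le Ch_E\|\nabla z\|_E$ and $\|z-\Pi_fz\|_f\le Ch_E^{1/2}\|\nabla z\|_E$. Also
$|a-a_E|\le Ch_EL$ on $E$. By the inverse inequalities, replacing $a$ by $a_E$ on the right of
\eqref{eq:defect} changes it by at most $Ch_EL\|\nabla z\|_E^2$. After this replacement
$\vv=a_E\nabla z$ lies in $\Po_r^3$, and the volume term vanishes.

Consider a face $f$. By \eqref{eq:normal}, the component of $\n$ orthogonal to $\nu_f$ is
$(\bt\cdot\nu_f)(\xi\,\s_1\times\nu_f+\eta\,\nu_f\times\s_2)$, which has length at most
$C\omega_Eh_E^2$. Recall that $|\n|\ge h_E^2/C$, and that $\n\cdot\nu_f>0$ at the center of the face. If
$c_*$ is small, $\n\cdot\nu_f$ therefore stays positive, and $|\nu-\nu_f|\le C\omega_E$ on $f$.

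Let $\y(\x)$ be the orthogonal projection of $\x$ onto $H_f$. On $f$, $|\x-\y(\x)|\le\omega_Eh_E$. The
function $\phi(\x)=\vv(\y(\x))\cdot\nu_f$ belongs to $M_f$. By shape regularity $E$ contains a ball of
radius $h_E/C$, so $|\vv|+h_E|\nabla\vv|\le Ch_E^{-3/2}\|\vv\|_E$ within distance $Ch_E$ of $E$. Hence
$\|\vv\cdot\nu-\phi\|_f\le C\omega_Eh_E^{-1/2}\|\vv\|_E$. Since $z-\Pi_fz$ is orthogonal to $\phi$,
\[
|(\vv\cdot\nu,z-\Pi_fz)_f|\le C\omega_E\|\vv\|_E\|\nabla z\|_E
\le C\omega_E\|a\nabla z\|_E\|\nabla z\|_E+Ch_EL\|\nabla z\|_E^2.
\]
Finally, $\|a\nabla z\|_E\|\nabla z\|_E\le\sqrt\kappa\,(a\nabla z,\nabla z)_E$. Altogether,
\[
|S_E(z,z)-(a\nabla z,\nabla z)_E|\le C\big(\omega_E\sqrt\kappa+h_EL/a_{\min}\big)(a\nabla z,\nabla z)_E,
\]
and it suffices to take $c_*\le1/(2C)$. \qed

\end{document}
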